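# Mean-Field Reinforcement Learning Beyond the Linear-Quadratic Case: Global Convergence of Policy Gradient with Function Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that plain policy gradient finds globally optimal policies in nonlinear, finite-horizon mean-field control with common noise. In discrete time, the results cover all models with linear dynamics and smooth convex costs that are strongly convex in the action. In continuous time, they cover all models with quadratic control cost, convex or not, whose Bellman equation on the space of measures has a classical solution with bounded second derivatives. The policies are Lipschitz, linear or nearly linear in their parameters, and have separate parameters at each stage. Beyond this, the class only has to approximate the optimal policy. We assume no coverage of the state space, no closure under policy improvement, no entropy regularization and no smallness of the coupling. We obtain rates for exact, stochastic and model-free methods that are uniform in the number of agents. The constants are exponential in the horizon, and an example shows that this is necessary for the gradient flow.

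## 1. Introduction

Mean-field reinforcement learning seeks good policies for a large population of cooperating agents, using simulations in place of a model. Its basic algorithm is policy gradient (PG): parametrize a feedback policy, simulate the population, and move the parameters against an estimate of the gradient of the social cost. Under common noise, the policy depends both on the agent's state and on the random distribution of the population. The cost is not convex in the parameters, so the first question is whether the method finds a global optimum.

Carmona, Laurière and Tan [8] proved that it does for linear-quadratic (LQ) models, building on the single-agent analysis of Fazel et al. [12]. See [14, 16, 24] for other LQ settings and [7] for a recent account. These proofs rely on two properties.

* *Closure:* improving a linear policy gives another linear policy.
* *Coverage:* the noise makes the state covariance non-degenerate. In [8], this is the role of the common noise for the conditional mean.

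Neither property is available in a nonlinear mean-field model. Improved policies leave any fixed parametric class. The relevant state is a probability measure, and a finite-dimensional common noise does not explore the space of measures.

Accordingly, less is known outside the LQ case. Gradient formulas and estimators are developed in [2, 20]. Neural policies are trained by stochastic gradient descent in [6, 11, 17], where the convergence of the training is not established. For a single agent, [21] proves linear convergence of a nonparametric method to a stationary point, under conditions such as strong discounting or regularization. The general theory of PG with function approximation [1, 23] requires distribution-mismatch coefficients and approximation of the value functions of the iterates.

The closest earlier results concern finite horizons with separate parameters at each stage. Bhandari and Russo [3] showed that closure can then be replaced by assumptions on the optimal policy and the optimal $Q$-function. They exclude suboptimal stationary points when the initial law covers the states of all stages. Chen, Hu and Zhao [9] obtained rates, with polynomial dependence on the horizon. They assume a Kurdyka–Łojasiewicz inequality for each expected optimal $Q$-function, which in the LQ case comes from coverage. We follow both papers in comparing each policy with the optimal $Q$-function, and we remove coverage as well as closure.

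Our contributions are of two kinds.

* **A structural inequality.** Consider a norm whose weights grow geometrically with the stage. In this norm, the negative gradient always points towards the optimal parameter, by an amount proportional to the excess cost, up to the approximation error (Theorem 2). The weights occur only in the analysis.
* **Global convergence.** Up to the approximation error, the excess cost after $K$ iterations is $O(1/K)$ with exact gradients and $O(K^{-1/2})$ with stochastic gradients. With $p$ parameters and one scalar cost per episode of a population simulator, $O(p^2\varepsilon^{-3})$ episodes give accuracy $\varepsilon$ (Theorems 5, 7 and 8). We apply these results to wide neural networks, and to explicit population-dependent policies for which the approximation error tends to zero.

To our knowledge, these are the first global convergence guarantees for PG with function approximation in non-LQ mean-field control with common noise.

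Several ingredients are standard. The expression of the excess cost through advantages is from [19]. Inequalities of the type (3.1), without weights, are known as quasar-convexity [18]. Measuring the error along the learner's own trajectories, with a regret bound in place of coverage, recalls imitation learning [22], although here no expert is available. Exponential weights in time are a classical device for Volterra equations. The model-free estimator is that of [13].

The results have limits. The horizon is finite, so we do not recover the theorem of [8] on stationary gains. Neural networks are treated only in the lazy regime of [10]. Section 6 shows that the exponential constant and the separation of the parameters cannot be dispensed with in general.

**Frequently used notations.** We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the norms of configurations defined below, and $\|Y\|_2=(\mathbb E\|Y\|^2)^{1/2}$. The distance $W_1$ is the Wasserstein distance, and $\partial_m$ is the Lions derivative. For $\theta=(\theta_0,\dots,\theta_{T-1})$, the gradient with respect to the block $\theta_t$ is $\nabla_t$.

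## 2. Models

### 2.1. Finite and infinite populations

Agents have states in $\mathbb R^d$ and actions in $\mathbb R^\ell$. A *configuration* $x$ describes the whole population.

* For $N<\infty$ agents, $x\in(\mathbb R^d)^N$, $\|x\|^2=N^{-1}\sum_n|x^n|^2$, and $m_x$ is the empirical measure.
* For $N=\infty$, $x\in L^2(\Omega^1;\mathbb R^d)$, where $\Omega^1$ carries the idiosyncratic noise, and $m_x$ is the law of $x$. A random configuration depends on the common noise, and $m_x$ is then a conditional law.

In both cases the configurations form a Hilbert space, and $\bar x$ denotes the mean of $m_x$. Action configurations $u$ are defined likewise.

A function $\pi(y,m)$ of an individual state and a measure induces the map $x\mapsto\pi(x(\cdot),m_x)$, which we denote by the same letter. If
$$|\pi(y,m)-\pi(y',m')|\le M\big(|y-y'|+W_1(m,m')\big), \tag{2.1}$$
then the induced map is $2M$-Lipschitz for every $N$.

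In each model below, $J^*$ is the infimum of the cost over all adapted square-integrable controls. The initial configuration $X_0$ is square integrable and independent of the later noise.

### 2.2. The discrete-time model

Let $\omega_1,\dots,\omega_T$ be independent, and let
$$X_{t+1}=F_t(X_t,U_t,\omega_{t+1}),\qquad J=\mathbb E\Big[\sum_{t=0}^{T-1}c_t(X_t,U_t)+g(X_T)\Big].$$
For $N<\infty$, $\omega_t$ collects all shocks. For $N=\infty$, it is the common shock, and configurations at time $t$ are measurable with respect to the idiosyncratic noise up to time $t$. Define $V_T=g$ and
$$Q_t(x,u)=c_t(x,u)+\mathbb E\,V_{t+1}(F_t(x,u,\omega_{t+1})),\qquad V_t(x)=\inf_uQ_t(x,u).$$

**Assumption D.** The variables $F_t(0,0,\omega_{t+1})$ are square integrable, and
$$\|F_t(x,u,\omega_{t+1})-F_t(x',u',\omega_{t+1})\|_2\le a\|x-x'\|+b\|u-u'\|.$$
All $Q_t$ and $V_t$ have Lipschitz gradients, and $Q_t(x,\cdot)$ has a minimizer $\pi_t^*(x)$. There are $0<\alpha\le L$ such that
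$$\begin{aligned}\langle\nabla_uQ_t(x,u),u-\pi_t^*(x)\rangle&\ge\alpha\|u-\pi_t^*(x)\|^2,\\ \|\nabla Q_t(x,u)-\nabla Q_t(x,\pi_t^*(x))\|&\le L\|u-\pi_t^*(x)\|.\end{aligned}\tag{2.2}$$

This assumption concerns only the *optimal* $Q$-function. It does not require the agents to be exchangeable.

**Proposition 1 (Convex models).** *Let $F_t(x,u,\omega)=Ax+\bar A\bar x+Bu+\bar B\bar u+\chi_t(\omega)$, where the noise $\chi_t$ is square integrable and has arbitrary law. Suppose that $g$ and $(x,u)\mapsto c_t(x,u)-\frac\alpha2\|u\|^2$ are convex, and that $\nabla g$ and $\nabla c_t$ are $L_c$-Lipschitz. Then Assumption D holds with*
$$a=\max\{\|A\|,\|A+\bar A\|\},\quad b=\max\{\|B\|,\|B+\bar B\|\},\quad L=L_c+(a^2+b^2)L_c\sum_{j=0}^Ta^{2j}.$$

The proof is in Section 5.1. The proposition includes the dynamics and running costs of [8]. It also includes sums of smooth convex individual costs, pairwise interactions and functions of $(\bar x,\bar u)$.

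### 2.3. The continuous-time model

On $[0,S]$, with idiosyncratic and common Brownian motions $W$ and $W^0$, let
$$dX_s=(\mathsf b(X_s)+U_s)\,ds+\sigma\,dW_s+\sigma_0\,dW_s^0,$$
$$J=\mathbb E\Big[\int_0^S\big(\tfrac12\|U_s\|^2+f(s,m_{X_s})\big)ds+g(m_{X_S})\Big].$$
Here $\sigma,\sigma_0\ge0$, and the drift $\mathsf b(y,m)$ satisfies a bound of the form (2.1). The costs $f,g$ are continuous with at most quadratic growth. Set
$$\mathcal LV=\frac{\sigma^2+\sigma_0^2}2\int\operatorname{div}_y\partial_mV\,dm+\frac{\sigma_0^2}2\iint\operatorname{tr}\partial_m^2V\,dm\,dm .$$

**Assumption C.** There is a function $V(s,m)$ such that $V(S,\cdot)=g$ and
$$\partial_sV+\mathcal LV+\int\big(\mathsf b\cdot\partial_mV-\tfrac12|\partial_mV|^2\big)dm+f=0. \tag{2.3}$$
The function $V$ and its derivatives $\partial_sV$, $\partial_mV$, $\partial_y\partial_mV$, $\partial_m^2V$ are everywhere defined and jointly continuous. The last two are bounded by $M$ in operator norm.

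The optimal mean-field feedback $\pi^*(s,y,m)=-\partial_mV(s,m)(y)$ then satisfies (2.1). Regularity of this kind is the subject of the theory of the master equation [4, 15], and we take it as a hypothesis. It implies no convexity: any function $V$ with bounded continuous derivatives of these orders solves (2.3) for suitable $f$ and $g$.

We divide $[0,S]$ into $T$ *stages* $I_t=[th,(t+1)h)$, where $h=S/T$.

### 2.4. Policies and standing assumptions

During stage $t$, the population uses the feedback $U=\pi_t(\theta_t,X)$, with $\theta_t\in\mathbb R^{p_t}$. We write $J(\theta)$ for the cost and $p=\sum_tp_t$. The algorithms work in a product $\Theta=\prod_t\Theta_t$ of compact convex sets, and $R$ is the diameter of $\Theta$. Let $\mathcal O\supset\Theta$ be a product of bounded open convex sets.

**Assumption P.** For $\theta\in\mathcal O$, the map $\pi_t(\theta_t,\cdot)$ is $\Lambda$-Lipschitz. For each $x$, the map $\theta_t\mapsto\pi_t(\theta_t,x)$ is differentiable, and its derivative $\partial\pi_t$ has operator norm at most $C(1+\|x\|)$.

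Throughout, we assume P together with D or C. In continuous time, we also assume $\Lambda\ge2M$ and $\lambda h\le1/8$, where $\lambda=\Lambda+\operatorname{Lip}(\mathsf b)$.

Define the *stage norm* by $\|Y\|_t^2=\mathbb E\|Y_t\|^2$ in discrete time, and by $\|Y\|_t^2=\mathbb E\int_{I_t}\|Y_s\|^2ds$ in continuous time. Its inner product is $\langle\cdot,\cdot\rangle_t$. Along the trajectory $(X,U)$ generated by $\theta$, set
$$Z=U-\pi^*(X),\qquad e_t(\theta)=\|Z\|_t .$$
Let $\kappa$ be such that $\|\partial\pi_t(\theta_t,X)\zeta\|_t\le\kappa|\zeta|$ for all $t$, $\zeta$ and $\theta\in\mathcal O$.

Fix any reference parameter $\theta^\circ\in\Theta$. The *approximation error* $\delta$ is defined by
$$\delta_t=\sup_{\theta\in\mathcal O}\big\|\partial\pi_t(\theta_t,X)(\theta_t-\theta_t^\circ)-Z\big\|_t,\qquad\delta^2=\sum_t\delta_t^2. \tag{2.4}$$
If the policy is linear in $\theta_t$, the expression inside the norm is $\pi^*(X)-\pi_t(\theta_t^\circ,X)$. In that case $\delta$ only measures how well the class approximates the optimal policy.

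We use the following constants.

| Model | $\alpha$ | $L$ | $\rho$ | $\beta$ |
|---|---|---|---|---|
| Discrete | as in (2.2) | as in (2.2) | $a+b\Lambda$ | $bL\sqrt{1+\Lambda^2}$ |
| Continuous | $1/2$ | $3/2$ | $e^{\lambda h}$ | $2\Lambda he^{2\lambda h}$ |

Finally, set
$$q=\max\{1,\rho+2\beta/\alpha\},\qquad w_t=q^{2t},\qquad\Gamma=q^{2(T-1)}.$$
These constants involve neither $N$, nor $p$, nor a lower bound on the noise. In continuous time, $q-1\le9\lambda h\rho^2\le12\lambda h$. Hence $\Gamma\le e^{24\lambda S}$, uniformly in $h$.

## 3. Analysis of the Cost

Define
$$\Phi(\theta)=\sum_t\mathbb E\big[Q_t(X_t,U_t)-V_t(X_t)\big]\quad\text{(discrete time)},\qquad\Phi(\theta)=\tfrac12\sum_te_t^2\quad\text{(continuous time)}.$$
Proposition 3 below identifies $\Phi$ with the excess cost. Let
$$\langle\zeta,\zeta'\rangle_w=\sum_tw_t\,\zeta_t\cdot\zeta'_t,\qquad\mathcal E(\theta)=\sum_tw_te_t(\theta)^2 .$$
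Note that $|\zeta|_w^2\le\Gamma|\zeta|^2$. All our convergence results rest on the following theorem.

**Theorem 2.** *At every $\theta\in\mathcal O$ where $\Phi$ is differentiable,*
$$\langle\nabla\Phi(\theta),\theta-\theta^\circ\rangle_w\ge\frac\alpha4\mathcal E(\theta)-\frac{9L^2}{4\alpha}\Gamma\delta^2, \tag{3.1}$$
$$|\nabla\Phi(\theta)|_w^2\le\frac94\kappa^2L^2\,\mathcal E(\theta). \tag{3.2}$$
*Moreover, $0\le\Phi\le\frac L2\mathcal E$ on $\mathcal O$.*

We use two propositions, proved in Sections 5.2 and 5.3. Let $\varepsilon_N=S\sigma^2dM/N$ in continuous time with $N<\infty$, and $\varepsilon_N=0$ in all other cases.

**Proposition 3 (Excess cost).** *On $\mathcal O$, we have $|J-J^*-\Phi|\le\varepsilon_N$ and $0\le\Phi\le\frac L2\sum_te_t^2$.*

**Proposition 4 (One stage).** *The function $\Phi$ is locally Lipschitz on $\mathcal O$. Set $r_t=\sum_{j=1}^{T-1-t}\rho^{j-1}e_{t+j}$. Wherever $\Phi$ is differentiable,*
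$$\nabla_t\Phi\cdot(\theta_t-\theta_t^\circ)\ge\alpha e_t^2-Le_t\delta_t-\beta r_t(e_t+\delta_t), \tag{3.3}$$
$$|\nabla_t\Phi|\le\kappa(Le_t+\beta r_t). \tag{3.4}$$

The unfavorable term $r_t$ involves only later stages. All the errors are measured along the trajectory of the current policy, so no change of measure is needed.

*Proof of Theorem 2.* Let $\tilde e,\tilde\delta,\tilde r\in\mathbb R^T$ have entries $q^te_t$, $q^t\delta_t$, $q^tr_t$. Then $|\tilde e|^2=\mathcal E$ and $|\tilde\delta|^2\le\Gamma\delta^2$.

Since $\tilde r_t=\sum_j\rho^{j-1}q^{-j}\tilde e_{t+j}$, the triangle inequality gives
$$\beta|\tilde r|\le\beta|\tilde e|\sum_{j=1}^{T-1}\rho^{j-1}q^{-j}\le\frac\alpha2|\tilde e|,$$
where we used $q-\rho\ge2\beta/\alpha$. Multiply (3.3) by $w_t$ and sum over $t$. By Cauchy–Schwarz and $\alpha\le L$,
$$\begin{aligned}\langle\nabla\Phi,\theta-\theta^\circ\rangle_w&\ge\alpha|\tilde e|^2-L|\tilde e||\tilde\delta|-\frac\alpha2|\tilde e|\big(|\tilde e|+|\tilde\delta|\big)\\&\ge\frac\alpha2|\tilde e|^2-\frac{3L}2|\tilde e||\tilde\delta|\ \ge\ \frac\alpha4|\tilde e|^2-\frac{9L^2}{4\alpha}|\tilde\delta|^2 .\end{aligned}$$
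This is (3.1). Likewise, (3.4) gives $|\nabla\Phi|_w\le\kappa(L+\alpha/2)|\tilde e|$, which implies (3.2). The last claim follows from Proposition 3, because $w_t\ge1$. ∎

In particular, suppose that $\varepsilon_N=0$ and that $\theta$ is a first-order stationary point of $J$ on $\Theta$. Since $\Theta$ is a product, $\nabla_tJ\cdot(\theta_t-\theta^\circ_t)\le0$ for every $t$. Therefore $J(\theta)-J^*\le\frac{9L^3}{2\alpha^2}\Gamma\delta^2$.

## 4. Policy Gradient Algorithms

The algorithms have the form
$$\theta^{k+1}=\operatorname{Proj}_\Theta(\theta^k-\eta\,G^k),\qquad\theta^0\in\Theta, \tag{4.1}$$
with the Euclidean projection and the same learning rate for all stages.

The projection acts block by block, so it is also nonexpansive for $|\cdot|_w$. Hence
$$|\theta^{k+1}-\theta^\circ|_w^2\le|\theta^k-\theta^\circ|_w^2-2\eta\langle G^k,\theta^k-\theta^\circ\rangle_w+\eta^2|G^k|_w^2, \tag{4.2}$$
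and $|\theta^0-\theta^\circ|_w^2\le\Gamma R^2$.

### 4.1. Exact PG

**Theorem 5.** *Suppose that $\varepsilon_N=0$ and that $J$ is differentiable on $\mathcal O$. Take $G^k=\nabla J(\theta^k)$ and $0<\eta\le\alpha/(9\kappa^2L^2)$. Then*
$$\frac1K\sum_{k<K}\big(J(\theta^k)-J^*\big)\le\Gamma\Big(\frac{2LR^2}{\alpha\eta K}+\frac{9L^3}{\alpha^2}\delta^2\Big).$$

*Proof.* Here $J=J^*+\Phi$. Insert (3.1) and (3.2) in (4.2). The bound on $\eta$ gives
$$|\theta^{k+1}-\theta^\circ|_w^2\le|\theta^k-\theta^\circ|_w^2-\frac{\eta\alpha}4\mathcal E(\theta^k)+\frac{9\eta L^2}{2\alpha}\Gamma\delta^2. \tag{4.3}$$
Sum over $k$ and use $\Phi\le\frac L2\mathcal E$. ∎

**Remark.** Coverage improves the rate. Suppose that $\delta=0$ and $\|\partial\pi_t(\theta_t,X)\zeta\|_t\ge\kappa_0|\zeta|$ for all $t$, $\zeta$ and $\theta\in\Theta$. Then $\mathcal E\ge\kappa_0^2|\theta-\theta^\circ|_w^2$, and (4.3) gives linear convergence.

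When the class contains the optimal policy, the gradient flow needs no projection and no prior Lipschitz bound.

**Theorem 6.** *Under Assumption D, let $\pi_t(\theta_t,\cdot)=\sum_j\theta_{t,j}\phi_{t,j}$, with Lipschitz features $\phi_{t,j}$. Suppose that $\pi_t^*=\pi_t(\theta_t^\circ,\cdot)$ for all $t$ and that $J\in C^1(\mathbb R^p)$. Then every maximal solution of $\dot\theta=-\nabla J(\theta)$ on $s\ge0$ is bounded and global, and $J(\theta(s))-J^*=o(1/s)$.*

*Proof.* We show by backward induction on $t$ that $\theta_t(s)$ is bounded and that $\int e_t^2\,ds<\infty$.

In discrete time, the constants in (3.3) depend on the policy only through the Lipschitz constants of the stages after $t$; see Section 5.3. These are bounded along the flow by the induction hypothesis. So (3.3) holds with fixed $\rho,\beta$ and with $\delta_t=0$, and
$$\frac{d}{ds}|\theta_t-\theta_t^\circ|^2\le-2\alpha e_t^2+2\beta r_te_t\le-\alpha e_t^2+\frac{\beta^2}\alpha r_t^2 .$$
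We have $r_{T-1}=0$, and $r_t^2$ is integrable by the induction hypothesis. Integrating completes the induction.

The solution is therefore global. The function $J(\theta(s))-J^*$ is nonnegative, nonincreasing and integrable, so it is $o(1/s)$. ∎

Theorem 6 applies to the finite-horizon version of the model of [8], with gains acting on $x-\bar x$ and $\bar x$. It holds for every $N$, even when all the noise terms vanish.

### 4.2. PG with stochastic gradients

The next result covers backpropagation through simulated trajectories, whenever this gives an unbiased gradient with bounded second moment.

**Theorem 7.** *Suppose that $\varepsilon_N=0$ and that $J$ is differentiable on $\mathcal O$. Suppose that $G^k$ has conditional mean $\nabla J(\theta^k)$ given the past, and that $\mathbb E|G^k|^2\le G_0^2$. With $\eta=R/(G_0\sqrt K)$,*
$$\frac1K\sum_{k<K}\mathbb E\big[J(\theta^k)-J^*\big]\le\Gamma\Big(\frac{2LRG_0}{\alpha\sqrt K}+\frac{9L^3}{2\alpha^2}\delta^2\Big).$$

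*Proof.* Take expectations in (4.2), apply (3.1), and sum over $k$:
$$\frac{\eta\alpha}2\sum_{k<K}\mathbb E\,\mathcal E(\theta^k)\le\Gamma R^2+K\eta^2\Gamma G_0^2+K\frac{9\eta L^2}{2\alpha}\Gamma\delta^2 .$$
Substitute the value of $\eta$ and use $\Phi\le\frac L2\mathcal E$. ∎

### 4.3. Model-free PG with a population simulator

Given $\theta\in\mathcal O$, the simulator runs one fresh episode with $N$ agents. It returns a single number $\widehat C(\theta)$, with $\mathbb E\,\widehat C(\theta)=J(\theta)$ and $\mathbb E\,\widehat C(\theta)^2\le\bar C^2$. The case $N=\infty$ corresponds to a McKean–Vlasov simulator.

Choose $\tau>0$ so that the closed $\tau$-neighborhood of $\Theta$ lies in $\mathcal O$.

**Algorithm 1.**

1. For $k=0,\dots,K-1$, draw $\xi^k$ uniformly on the unit sphere of $\mathbb R^p$. Apply (4.1) with
$$G^k=\frac p\tau\,\widehat C(\theta^k+\tau\xi^k)\,\xi^k,\qquad\eta=\frac{R\tau}{p\bar C\sqrt K}.$$
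2. Draw independently $\hat k$ uniformly in $\{0,\dots,K-1\}$ and $\zeta$ uniformly in the unit ball. Return $\hat\theta=\theta^{\hat k}+\tau\zeta$.

**Theorem 8.** *For every $N\le\infty$, without any differentiability assumption on $J$,*
$$\mathbb E\big[J(\hat\theta)-J^*\big]\le\varepsilon_N+\frac{4L\Gamma R}{\alpha\tau}\Big(\frac{p\bar C}{\sqrt K}+\sqrt p\,\varepsilon_N\Big)+\frac{9L^3\Gamma}{\alpha^2}\big(\delta^2+2\kappa^2\tau^2\big).$$

Take $\tau$ of order $\sqrt\varepsilon$. The excess cost is then at most $\varepsilon+9L^3\Gamma\delta^2/\alpha^2$ after $K=O(p^2\varepsilon^{-3})$ episodes. In discrete time this holds for every $N$. In continuous time it holds once $N$ exceeds a constant times $\sqrt p\,\varepsilon^{-3/2}$.

*Proof.* Since $\Phi$ is locally Lipschitz, it is differentiable almost everywhere. The divergence theorem gives, as in [13],
$$\frac p\tau\,\mathbb E\big[\Phi(\theta+\tau\xi)\,\xi\big]=\mathbb E\,\nabla\Phi(\theta+\tau\zeta),\qquad\theta\in\Theta.$$
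We have $\mathbb E\xi=0$, and $\mathbb E|\xi\cdot n|\le p^{-1/2}$ for every unit vector $n$. By Proposition 3, the conditional mean of $G^k$ therefore differs from $\mathbb E_\zeta\nabla\Phi(\theta^k+\tau\zeta)$ by a vector of norm at most $\sqrt p\,\varepsilon_N/\tau$.

Write $\theta'=\theta^k+\tau\zeta$. By (3.2),
$$\tau\,|\langle\nabla\Phi(\theta'),\zeta\rangle_w|\le\frac32\kappa L\tau\sqrt{\Gamma\mathcal E(\theta')}\le\frac\alpha8\mathcal E(\theta')+\frac{9L^2}{2\alpha}\Gamma\kappa^2\tau^2 .$$
Combining this with (3.1) at $\theta'$ gives
$$\mathbb E\langle G^k,\theta^k-\theta^\circ\rangle_w\ge\frac\alpha8\,\mathbb E\,\mathcal E(\theta')-\frac{9L^2}{4\alpha}\Gamma(\delta^2+2\kappa^2\tau^2)-\frac{\Gamma R\sqrt p\,\varepsilon_N}\tau .$$
Also, $\mathbb E|G^k|_w^2\le\Gamma p^2\bar C^2/\tau^2$. Summing (4.2) over $k$, we obtain
$$\frac\alpha8\,\mathbb E\,\mathcal E(\hat\theta)\le\Gamma\Big(\frac{Rp\bar C}{\tau\sqrt K}+\frac{9L^2}{4\alpha}(\delta^2+2\kappa^2\tau^2)+\frac{R\sqrt p\,\varepsilon_N}\tau\Big).$$
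We conclude using $J-J^*\le\varepsilon_N+\frac L2\mathcal E$. ∎

### 4.4. Two policy classes

**Wide neural networks.** Let $z=\Psi(y,m)$ be a vector of inputs, for example transformations of $y$ and generalized moments of $m$. Assume that $|\Psi|\le1$ and that the induced map is $1$-Lipschitz. At each stage, use the network
$$\pi(\vartheta,y,m)=\frac1{\sqrt n}\sum_{j=1}^no_j\big[\varphi((\vartheta_j^0+\vartheta_j)\cdot z)-\varphi(\vartheta_j^0\cdot z)\big].$$
Here the $o_j\in\mathbb R^\ell$ are fixed unit vectors, $|\varphi'|,|\varphi''|\le1$, and the initial weights satisfy $n^{-1}\sum_j|\vartheta_j^0|^2\le B_0^2$. Let $\Theta_t$ be the closed ball of radius $R_0$ about the origin, and $\mathcal O_t$ the open ball of radius $2R_0$. Set $\iota=1$ in discrete time and $\iota=\sqrt h$ in continuous time.

**Corollary 9.** *Assumption P holds with any $\Lambda\ge2R_0(1+B_0)$, and we may take $\kappa=\iota$. Moreover,*
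$$\delta_t\le\sup_{\theta\in\mathcal O}\|\pi(\theta_t^\circ,X)-\pi^*(X)\|_t+\frac{5\iota R_0^2}{\sqrt n}.$$
*Thus Theorems 5, 7 and 8 apply with $\Gamma$ independent of the width $n$.*

*Proof.* By Cauchy–Schwarz, the derivative in $\vartheta$ has norm at most $1$. The derivative in $z$ has norm at most
$$n^{-1/2}\sum_j|\vartheta_j|(1+|\vartheta_j^0|)\le|\vartheta|(1+B_0).$$
Taylor's formula bounds $|\pi(\theta_t^\circ)-\pi(\theta_t)-\partial\pi(\theta_t)(\theta_t^\circ-\theta_t)|$ by $|\theta_t-\theta_t^\circ|^2/(2\sqrt n)$. Since $|\theta_t-\theta^\circ_t|\le3R_0$, the claim follows from (2.4). ∎

**A class with vanishing approximation error.** Consider the continuous-time model. Suppose that $\mathsf b,f,g,V$ depend on their arguments $y,m$ only through the projections onto the torus $\mathbb T^d$. Enlarge $M$ so that it also bounds $|\partial_mV|$.

Let $\mathcal F_n$ be the finite-dimensional space of policies
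$$\pi(y,m)=\int P(y,y_1,\dots,y_n)\,m(dy_1)\cdots m(dy_n),$$
where $P$ is a trigonometric polynomial of degree at most $n$ in each coordinate. These policies are polynomials in the Fourier modes of $y$ and the Fourier coefficients of $m$.

Identify $\mathcal F_n$ with a Euclidean space through a basis. Let $\Theta_t$ consist of the $\pi\in\mathcal F_n$ that are bounded by $M$ and satisfy (2.1) on the torus. Let $\mathcal O_t$ be the interior of $2\Theta_t$.

**Corollary 10.** *Suppose that the simulator returns the realized social cost. For every $\varepsilon>0$, there are $n,h,\tau,K$ and $N_0$ such that Algorithm 1 satisfies $\mathbb E\,J(\hat\theta)\le J^*+\varepsilon$ for all $N_0\le N\le\infty$ and all initializations in $\Theta$.*

*Proof.* We may take $\Lambda=4M$, so $\Gamma\le e^{24\lambda S}$ independently of $n$, $h$ and $N$. We first show that $\delta\to0$ as $n\to\infty$ and $h\to0$, uniformly in $N$.

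For stage $t$, define
$$P_0(y,y_1,\dots,y_n)=\pi^*\Big(th,\,y,\,\frac1n\sum_i\delta_{y_i}\Big),$$
where $\delta_{y_i}$ is the Dirac mass at $y_i$. This function is bounded by $M$. It is $M$-Lipschitz for the distance $|y-y'|+n^{-1}\sum_i|y_i-y_i'|$.

Let $P$ be its convolution with the Fejér kernel of degree $n$ in every coordinate. Then $P$ has the same two properties. Moreover, $|P-P_0|\le2M\gamma_n$, where $\gamma_n\to0$ is the first absolute moment of the Fejér kernel on $\mathbb T^d$.

Sampling independently from an optimal coupling of $m$ and $m'$ shows that the policy associated with $P$ satisfies (2.1). So it belongs to $\Theta_t$, and we take it as $\theta_t^\circ$. Its uniform distance from $\pi^*(th,\cdot,\cdot)$ is at most
$$2M\gamma_n+M\sup_m\mathbb E\,W_1(m,m^n),$$
where $m^n$ is the empirical measure of $n$ independent samples from $m$. This tends to zero because the torus is compact. Since $\pi^*$ is uniformly continuous in time, $\delta\to0$.

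Now fix $n$ and $h$ so that the term in $\delta^2$ in Theorem 8 is at most $\varepsilon/3$. The policies and costs are bounded, so $\kappa$ and $\bar C$ can be chosen independently of $N$. Choose $\tau$ small, and then $K$ and $N_0$ large. ∎

## 5. Proofs of the Technical Results

### 5.1. Proof of Proposition 1

The decomposition $x=(x-\bar x)+\bar x$ is orthogonal. This gives the stated values of $a$ and $b$.

Suppose that $V_{t+1}$ is convex with $L_{t+1}$-Lipschitz gradient, starting from $L_T=L_c$. Then $Q_t$ is jointly convex and $\alpha$-strongly convex in $u$. Its gradient is Lipschitz with constant $L_c+(a^2+b^2)L_{t+1}$. Hence $\pi_t^*(x)$ exists, and $V_t$ is convex and continuous. With $u=\pi_t^*(x)$,
$$\begin{aligned}V_t(x+y)+V_t(x-y)-2V_t(x)&\le Q_t(x+y,u)+Q_t(x-y,u)-2Q_t(x,u)\\&\le(L_c+a^2L_{t+1})\|y\|^2 .\end{aligned}$$
A continuous convex function with this bound has an $L_t$-Lipschitz gradient, where $L_t=L_c+a^2L_{t+1}$. By induction, $L_t\le L_c\sum_{j=0}^Ta^{2j}$, and (2.2) follows. ∎

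### 5.2. Proof of Proposition 3

*Discrete time.* First, $\pi_t^*$ is Lipschitz, hence an admissible feedback. Indeed, (2.2) and $\nabla_uQ_t(x',\pi_t^*(x'))=0$ give
$$\alpha\|\pi_t^*(x')-\pi_t^*(x)\|\le\|\nabla_uQ_t(x,\pi_t^*(x'))\|\le\operatorname{Lip}(\nabla Q_t)\|x-x'\|.$$

Let $\mathcal A_t=Q_t-V_t\ge0$. For any admissible control, telescoping gives
$$J=\mathbb E\,V_0(X_0)+\sum_t\mathbb E\,\mathcal A_t(X_t,U_t).$$
The sum vanishes under $\pi^*$. Thus $J^*=\mathbb E\,V_0(X_0)$ and $J-J^*=\Phi$.

The point $(x,\pi_t^*(x))$ minimizes $\mathcal A_t$, so $\nabla\mathcal A_t$ vanishes there. Since $V_t$ does not depend on $u$, (2.2) yields
$$\|\nabla\mathcal A_t(x,u)\|\le L\|u-\pi_t^*(x)\|. \tag{5.1}$$
Integrating along the segment from $\pi_t^*(x)$ to $u$ gives $\mathcal A_t\le\frac L2\|u-\pi_t^*(x)\|^2$.

*Continuous time.* For $N<\infty$, the function $x\mapsto V(s,m_x)$ has first derivatives $N^{-1}\partial_mV(x^n)$. Its second derivatives are
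$$N^{-1}\partial_y\partial_mV(x^n)\mathbf 1_{n=n'}+N^{-2}\partial_m^2V(x^n,x^{n'});$$
see [5, Vol. I, Chapter 5]. By Itô's formula, under any admissible control $U$, the drift of $V(s,m_{X_s})$ is
$$\partial_sV+\mathcal LV+\langle\mathsf b+U,\partial_mV\rangle+\varrho,\qquad\varrho=\frac{\sigma^2}{2N}\int\operatorname{tr}\partial_m^2V(y,y)\,m_{X_s}(dy).$$
For $N=\infty$, the chain rule for conditional laws [5, Vol. II, Section 4.3] gives the same drift with $\varrho=0$.

By (2.3), this drift equals $-f-\frac12\|U\|^2+\frac12\|U-\pi^*\|^2+\varrho$. The stochastic integrals are martingales, because $\partial_mV$ has linear growth. Therefore
$$\Big|J-\mathbb E\,V(0,m_{X_0})-\frac12\mathbb E\int_0^S\|U_s-\pi^*(s,X_s)\|^2ds\Big|\le\frac{\varepsilon_N}2 .$$
Applying this to all controls, and to the feedback $\pi^*$, gives $|J^*-\mathbb E\,V(0,m_{X_0})|\le\varepsilon_N/2$. The first claim follows. The second holds because $L=3/2$. ∎

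### 5.3. Proof of Proposition 4

Fix $\theta$, a stage $t$ and $\zeta\in\mathbb R^{p_t}$. A superscript $\eta$ refers to the parameter in which $\theta_t$ is replaced by $\theta_t+\eta\zeta$, with $\eta\downarrow0$. We use the same noise for both parameters, so nothing changes before stage $t$.

Along the unperturbed state $X$, set $v=\partial\pi_t(\theta_t,X)\zeta$ and $\nu=\|v\|_t$. By Assumption P and dominated convergence,
$$\big\|\pi_t(\theta_t+\eta\zeta,X)-\pi_t(\theta_t,X)-\eta v\big\|_t=o(\eta). \tag{5.2}$$

We will use two consequences of the definitions. For every $\zeta$, we have $\nu\le\kappa|\zeta|$. For $\zeta=\theta_t-\theta_t^\circ$, we have
$$\|v-Z\|_t\le\delta_t,\qquad\nu\le e_t+\delta_t. \tag{5.3}$$

*Discrete time.* Here $X_t^\eta=X_t$ and $U_t^\eta=U_t+\eta v+o(\eta)$ in $L^2$. By Assumptions D and P and the independence of the shocks, for $j\ge1$,
$$\|X_{t+j}^\eta-X_{t+j}\|_2\le b\rho^{j-1}(\eta\nu+o(\eta)),\qquad\|U_{t+j}^\eta-U_{t+j}\|_2\le\Lambda\|X_{t+j}^\eta-X_{t+j}\|_2 .$$
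Only the Lipschitz constants of the policies after stage $t$ are used in these bounds.

Each $\mathcal A_{t+j}$ has a Lipschitz gradient. By (5.1) and Cauchy–Schwarz, the term $\mathbb E\,\mathcal A_{t+j}$ in $\Phi$ changes in absolute value by at most
$$Le_{t+j}\sqrt{1+\Lambda^2}\,b\rho^{j-1}\eta\nu+o(\eta).$$
The term $\mathbb E\,\mathcal A_t$ changes by $\eta\langle H,v\rangle_t+o(\eta)$, where $H=\nabla_uQ_t(X_t,U_t)$. Dividing by $\eta$ and letting $\eta\downarrow0$, we get
$$|\nabla_t\Phi\cdot\zeta-\langle H,v\rangle_t|\le\beta r_t\nu .$$
By (2.2), $\langle H,Z\rangle_t\ge\alpha e_t^2$ and $\|H\|_t\le Le_t$. Together with (5.3), this gives (3.3). Using $\nu\le\kappa|\zeta|$ for arbitrary $\zeta$ gives (3.4).

*Continuous time.* The noise cancels in $X^\eta-X$. By (5.2), Cauchy–Schwarz on $I_t$ and Grönwall's inequality,
$$\|X_s^\eta-X_s\|_2\le e^{\lambda(s-th)}\sqrt h\,(\eta\nu+o(\eta)),\qquad s\ge th.$$
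Hence $\|X^\eta-X\|_{t+j}\le h\rho^{j+1}(\eta\nu+o(\eta))$ for $j\ge0$.

Both the policy and $\pi^*$ are $\Lambda$-Lipschitz. Extending $v$ by zero outside $I_t$, we obtain
$$\|Z^\eta-Z-\eta v\|_{t+j}\le2\Lambda h\rho^{j+1}\eta\nu+o(\eta).$$
Now expand $\Phi=\frac12\sum_t\|Z\|_t^2$. The term $j=0$ has coefficient $2\Lambda h\rho\le\frac12$, so
$$|\nabla_t\Phi\cdot\zeta-\langle Z,v\rangle_t|\le\big(\tfrac12e_t+\beta r_t\big)\nu .$$
For $\zeta=\theta_t-\theta_t^\circ$, (5.3) gives
$$\nabla_t\Phi\cdot\zeta\ge e_t^2-e_t\delta_t-\big(\tfrac12e_t+\beta r_t\big)(e_t+\delta_t).$$
This is (3.3) with $\alpha=1/2$ and $L=3/2$. Again, (3.4) follows from $\nu\le\kappa|\zeta|$.

*Lipschitz continuity.* Replace (5.2) by the mean value inequality. The same propagation estimates then show that $(X,U)$ is Lipschitz in $\theta\in\mathcal O$ for every stage norm. By (5.1) in discrete time, and directly in continuous time, $\Phi$ is locally Lipschitz. ∎

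## 6. Two Counterexamples

Both examples use one agent with $X_0=0$, $X_{t+1}=U_t$, $c_t(x,u)=u^2$ and $g=0$. Assumption D holds with $\alpha=L=2$, and we have $\pi^*=0$ and $J^*=0$.

### 6.1. Dependence on the horizon

When $\delta=\varepsilon_N=0$, Theorem 2 shows that a gradient flow that remains in $\Theta$ satisfies
$$\int(J-J^*)\,ds\le\frac L\alpha\Gamma R^2 .$$
The next proposition shows that $\Gamma$ cannot be replaced here by a subexponential function of $T$.

**Proposition 11.** *Let $T\ge2$ and $\Theta=[-3,3]^T$. Take $\pi_0=\theta_0$, $\pi_1=\theta_1(x-1)$, and $\pi_t=\theta_tx$ for $t\ge2$. This class contains $\pi^*$. The gradient flow started at $(1,2,\dots,2)$ remains in $\Theta$ and satisfies $J\ge5/9$ up to time $\frac14(9/4)^{T-1}$.*

*Proof.* We have $J=\theta_0^2+(\theta_0-1)^2P$, where $P=\sum_{t=1}^{T-1}\theta_1^2\cdots\theta_t^2$. Initially $J=1$, and minimizing over $\theta_0$ gives $J\ge P/(1+P)$ everywhere.

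Within distance $1/2$ of the initial point, $P\ge(9/4)^{T-1}$. In this ball, therefore, $1-J\le(4/9)^{T-1}\le4/9$. Along the flow, Cauchy–Schwarz gives
$$|\theta(s)-\theta(0)|^2\le s\int_0^s|\dot\theta|^2=s\,\big(1-J(\theta(s))\big).$$
So the flow cannot leave the ball before time $\frac14(9/4)^{T-1}$. ∎

### 6.2. Parameters shared across stages

Take $T=2$ and a single parameter $\vartheta$, with $\pi_0=\vartheta$ and $\pi_1=4\vartheta(x-1)$. The class is linear in $\vartheta$ and contains $\pi^*$. The cost is
$$J(\vartheta)=\vartheta^2\big(1+16(\vartheta-1)^2\big).$$
Since $J(1/2)=5/4$, $J(1)=1$ and $J(2)=68$, there is a local minimum in $(1/2,2)$. Its cost is at least $1/4$. Thus Theorem 2 does not extend to parameters shared across stages, even in the LQ case.

## References

1. A. Agarwal, S. Kakade, J. Lee, G. Mahajan. On the theory of policy gradient methods: optimality, approximation, and distribution shift. *JMLR* 22, 2021.
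2. E. Bayraktar, M. Hernandez, Q. Yan, Y. Zhu. Policy gradient for continuous-time mean-field control. arXiv:2605.20718.
3. J. Bhandari, D. Russo. Global optimality guarantees for policy gradient methods. *Operations Research* 72, 2024.
4. P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions. *The Master Equation and the Convergence Problem in Mean Field Games.* Princeton University Press, 2019.
5. R. Carmona, F. Delarue. *Probabilistic Theory of Mean Field Games with Applications I–II.* Springer, 2018.
6. R. Carmona, M. Laurière. Convergence analysis of machine learning algorithms for the numerical solution of mean field control and games: II – the finite horizon case. arXiv:1908.01613.
7. R. Carmona, M. Laurière. Mean field reinforcement learning: theory and algorithms for mean field control. arXiv:2607.01525.
8. R. Carmona, M. Laurière, Z. Tan. Linear-quadratic mean-field reinforcement learning: convergence of policy gradient methods. arXiv:1910.04295.
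9. X. Chen, Y. Hu, M. Zhao. Landscape of policy optimization for finite horizon MDPs with general state and action. Preprint, 2024.
10. L. Chizat, E. Oyallon, F. Bach. On lazy training in differentiable programming. *NeurIPS*, 2019.
11. G. Dayanikli, M. Laurière, J. Zhang. Deep learning for population-dependent controls in mean field control problems with common noise. arXiv:2306.04788.
12. M. Fazel, R. Ge, S. Kakade, M. Mesbahi. Global convergence of policy gradient methods for the linear quadratic regulator. *ICML*, 2018.
13. A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. *SODA*, 2005.
14. N. Frikha, H. Pham, X. Song. Full error analysis of policy gradient learning algorithms for exploratory linear quadratic mean-field control problem in continuous time with common noise. Preprint, 2024.
15. W. Gangbo, A. Mészáros, C. Mou, J. Zhang. Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity. *Annals of Probability* 50, 2022.
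16. B. Hambly, R. Xu, H. Yang. Policy gradient methods for the noisy linear quadratic regulator over a finite horizon. *SIAM J. Control Optim.* 59, 2021.
17. J. Han, W. E. Deep learning approximation for stochastic control problems. arXiv:1611.07422.
18. M. Hardt, T. Ma, B. Recht. Gradient descent learns linear dynamical systems. *JMLR* 19, 2018.
19. S. Kakade, J. Langford. Approximately optimal approximate reinforcement learning. *ICML*, 2002.
20. M. Meunier, H. Pham, C. Reisinger. Model-free policy gradient for discrete-time mean-field control. arXiv:2601.11217.
21. C. Reisinger, W. Stockinger, Y. Zhang. Linear convergence of a policy gradient method for some finite horizon continuous time control problems. arXiv:2203.11758.
22. S. Ross, G. Gordon, J. A. Bagnell. A reduction of imitation learning and structured prediction to no-regret online learning. *AISTATS*, 2011.
23. L. Wang, Q. Cai, Z. Yang, Z. Wang. Neural policy gradient methods: global optimality and rates of convergence. *ICLR*, 2020.
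24. W. Wang, J. Han, Z. Yang, Z. Wang. Global convergence of policy gradient for linear-quadratic mean-field control/game in continuous time. *ICML*, 2021.
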